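\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\allowdisplaybreaks[3]

\title{Wave breaking and rigidity of peakons for\\ a generalized Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Camassa-Holm equation with a real power $p>1$ is studied
for initial momentum given by a finite nonnegative measure whose support is bounded on the right.
When $p=1$, all such data have global solutions.
For every $p\ge2$, it is proved that the peakon is the only one that does not break in finite time.
The same is proved for $1<p<2$ when the momentum has an atom at the right end of its support.
In particular, for every $p>1$, every superposition of two or more positive peakons breaks.
\end{abstract}

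\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
has both permanent waves and breaking waves, and the sign of the momentum $m$ tells them apart.
A smooth solution breaks exactly when some positive momentum lies initially
to the left of some negative momentum \cite{McK}.
Nonnegative momentum gives a global solution,
both for smooth data \cite{CE} and for finite measures \cite{CM}.
This covers the peakons and all their positive superpositions.

A generalization with a higher nonlinearity is the gCH equation
\begin{equation}\label{gCH}
m_t+\big(\tfrac p2u^{p-1}(u^2-u_x^2)+u^pm\big)_x=0 .
\end{equation}
Hakkaev and Kirchev \cite{HK} introduced it for integer $p$
and proved local well-posedness in $H^s$, $s>3/2$.
Anco, Recio, Gandarias and Bruz\'on \cite{ARGB} derived it for all $p\ne0$
from a Hamiltonian structure of the CH equation, and found its peakons
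\[
u=a\exp(-|x-a^pt|).
\]
(We have reversed their $x$, so that waves travel to the right.)
They asked whether multi-peakons exist for $p\neq1$,
and whether waves break in the same way as for $p=1$.

Anco and Recio \cite{AR} observed that the gCH equation has no exact multi-peakon solutions
of the usual form, which leaves open what happens to multi-peakon initial data.
Breaking is known for data with a steep negative slope.
Li, Wu, Yu and Zhang \cite{LWYZ} recently constructed such data for every integer $p\geq1$,
and pointwise slope criteria for the CH and rod equations are given in \cite{B,BC}.
Certain perturbations of the CH peakon also break \cite{NP}.
Since these results hold when $p=1$, none of them can reach data with nonnegative momentum.

The present paper shows that the global existence theorem for the CH equation
fails for every $p>1$.
Let the initial momentum be a nonzero finite nonnegative measure with support bounded on the right.
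\emph{For $p\ge2$, the solution is either a single peakon or it breaks in finite time.}
For $1<p<2$, the same holds if the right end of the support is an atom.
No condition is placed on the size of the data or on their distance from a peakon.

The mechanism can be seen by writing \eqref{gCH} as
\[
m_t+u^pm_x+2pu^{p-1}u_xm=-\tfrac12p(p-1)u^{p-2}(u^2-u_x^2)u_x .
\]
On the rear slope of the leading wave, the right side is negative when $p>1$.
That wave therefore leaves behind an exponentially small negative wake,
which we show is incompatible with global existence.

Several tools come from earlier work.
The use of $u\pm u_x$ along characteristics follows \cite{B,BC},
the splitting of the energy at a point is from \cite{CS},
and the Lagrangian treatment of Lipschitz data is in the spirit of \cite{LPS}.
Almost monotone local energies for peakons appear in \cite{EM},
and the characteristic at the end of the support of $m$ is used in \cite{Mo}.
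Exponentially small tails were used to exclude pure multi-solitons
of the quartic KdV equation in \cite{MM}.

In section 2, we set up the Cauchy problem and state the theorem.
In section 3, we show that the large parts of a global solution become peakons.
In section 4, we prove that the leading peakon separates from the rest at a linear rate.
In section 5, we compute its wake and finish the proof.
Section 6 lists what remains open.

\section{Formulation}

Throughout, $p>1$ is real, and $C,c$ denote positive constants. Put
\[
w_\pm=u\pm u_x,\qquad
Q_+=\tfrac p2\int_x^\infty e^{x-y}u^{p-1}w_+^2\,dy,\qquad
Q_-=\tfrac p2\int_{-\infty}^x e^{y-x}u^{p-1}w_-^2\,dy,
\]
so that
\begin{equation}\label{Qx}
\partial_xQ_\pm=\pm\big(Q_\pm-\tfrac p2u^{p-1}w_\pm^2\big).
\end{equation}
In particular, $e^xQ_-$ is nondecreasing and $e^{-x}Q_+$ is nonincreasing when $u>0$.
The flux in \eqref{gCH} equals $(1-\partial_x^2)\big(u^{p+1}+\frac12(Q_++Q_-)\big)$.
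Hence the weak form of the gCH equation is
\begin{equation}\label{weak}
u_t+u^pu_x=\tfrac12(Q_--Q_+).
\end{equation}

Let $\mathcal K$ be the set of positive Lipschitz functions $u_0\in L^1(\mathbb R)$
with $|u_0'|\le u_0$ almost everywhere.
It contains $u_0=\frac12e^{-|x|}*m_0$ for every nonzero finite measure $m_0\ge0$, because
\[
(u_0+u_0')(x)=\int_x^\infty e^{x-y}dm_0(y),\qquad
(u_0-u_0')(x)=\int_{-\infty}^x e^{y-x}dm_0(y).
\]
A \emph{solution} on $[0,T)$ with data $u_0\in\mathcal K$ is a positive, locally Lipschitz
function satisfying \eqref{weak} almost everywhere, such that
$u/u_0$, $u_0/u$ and $u_x/u_0$ are bounded on $[0,T']\times\mathbb R$ for each $T'<T$.

\subsection{Characteristics}

Define $q(t,\xi)$ by $q_t=u^p(t,q)$, $q(0,\xi)=\xi$, and put $J=q_\xi$.
A dot denotes the time derivative along a characteristic.
Differentiating $\dot q=u^p$ and $\dot u=\frac12(Q_--Q_+)$ in $\xi$ gives, for almost every $\xi$,
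\begin{equation}\label{ode}
\dot J=\tfrac p2u^{p-1}(w_+-w_-)J,\qquad
\dot w_\pm=\pm\big(\tfrac p2u^{p-1}w_+w_--Q_\pm\big).
\end{equation}
It follows that
\begin{equation}\label{quad}
\tfrac{d}{dt}(w_\pm^2J)=\pm(pu^pw_\pm^2-2w_\pm Q_\pm)J,\qquad
\tfrac{d}{dt}(w_+w_-J)=(w_+Q_--w_-Q_+)J .
\end{equation}
Using \eqref{Qx}, we obtain the conservation laws
\begin{equation}\label{cl}
\partial_tw_\pm+\partial_x(u^pw_\pm+Q_\pm)=0,\qquad
\partial_tw_\pm^2+\partial_x(u^pw_\pm^2+2uQ_\pm)=0 .
\end{equation}
Thus $M=\int u\,dx=\int w_\pm dx$ and $H=\int w_\pm^2dx$ are conserved.
So is $F=\int u^pw_-^2dx$, since its derivative is $-\int(Q_+Q_-)_xdx$.
The one-sided energies $A=\int_x^\infty w_+^2dy$ and $B=\int_{-\infty}^xw_-^2dy$ satisfy
\begin{equation}\label{AB}
A+B+2u^2=H,\qquad \dot A=2uQ_+,\qquad \dot B=-2uQ_- .
\end{equation}

To construct solutions, put $U=u(t,q)/u_0$.
Then \eqref{weak} becomes an ODE for $(q-\xi,U)$
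on the open subset of $W^{1,\infty}\times W^{1,\infty}$ where $U$ and $J$ have positive lower bounds:
\[
\dot q=(u_0U)^p,\qquad \dot U=(Q_--Q_+)(t,q)/(2u_0).
\]
Here $w_\pm(t,q)=u_0U\pm(u_0U)_\xi/J$.
The vector field is locally Lipschitz, by \eqref{Qx} and the facts
\[
e^{-|q(\xi)-q(\xi')|}u_0(\xi')\le Cu_0(\xi),\qquad u_0^p\in L^1 .
\]
Hence there is a unique solution on a maximal interval $[0,T^*)$.

The equation for $w_-$ in \eqref{ode} is linear with source $Q_-\ge0$, so $w_-\ge0$ persists.
Consequently $u_x\le u\le\sqrt{H/2}$ and $\int|w_\pm|dx\le3M$.
Suppose that $T^*<\infty$ and that $u_x$ stays bounded below.
Then $J$, $1/J$ and $q-\xi$ are bounded, and $w_-(t,q)\ge c\,w_-(0,\xi)$.
The formula $u=\int_x^\infty e^{x-y}w_-dy$ gives $U\ge c$.
If $W=\|(|w_+|+|w_-|)(t,q)/u_0\|_\infty$, then $Q_\pm(t,q)\le CWu_0\int|w_\pm|dx$,
so $W$ is bounded by \eqref{ode} and Gronwall's inequality.
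The solution then extends past $T^*$, which is a contradiction.

\begin{prop}
Every $u_0\in\mathcal K$ has a unique maximal solution. It is bounded and satisfies $w_-\ge0$.
If $T^*<\infty$, it breaks:
$\liminf_{t\to T^*}\operatorname{ess\,inf}_xu_x=-\infty$.
\end{prop}

For integer $p$, the same uniqueness argument works in $H^1\cap W^{1,\infty}$ without the weight $u_0$.
For $H^s$ data, this solution is therefore the one in \cite{HK}.

\subsection{Global solutions}

We next show that $T^*=\infty$ forces $w_+\ge0$.
Suppose that $w_+(t_0)<0$ on a set of positive measure.
Choose a characteristic $q_1$ through this set,
with a part of the set of positive measure on its left.
Along $q_1$, the function $v=-w_+$ obeys $\dot v\ge\frac p2u^{p-1}v^2$. Hence
\begin{equation}\label{ric}
\int_{t_0}^\infty u(t,q_1)^{p-1}dt<\infty,
\end{equation}
and $q_1$ increases to a finite limit $q_\infty$.

Since $w_-\ge0$, we have $u(t,x)\le Cu(t,q_1)$ on $[q_\infty,q_\infty+3]$.
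So the characteristics leaving $[q_\infty+1,q_\infty+2]$ at a sufficiently late time $t_1$
move by less than $\frac12$ for all later times.
On them $Q_->0$, because $w_->0$ wherever $w_+<0$, and also $\dot w_-\ge Q_--pu^pw_-$.
Thus $w_-\ge c$ on all of them for $t\ge t_1+1$.
They fill an interval of length at least $\frac12$, so
$u(t,q_1)=\int_{q_1}^\infty e^{q_1-y}w_-dy\ge c$. This contradicts \eqref{ric}.

Once $w_\pm\geq0$, we have $u(y)\le e^{|x-y|}u(x)$, and so $Q_\pm\le2pu\int u^pdx$.
This proves the following.

\begin{prop}\label{cone}
A global solution satisfies
\begin{equation}\label{bounds}
0\le w_\pm\le2u,\qquad Q_\pm+|\dot u|+|\dot w_\pm|\le Cu,\qquad|\dot J|\le CJ .
\end{equation}
\end{prop}

Our main result can now be stated. Its proof occupies the next three sections.

\begin{thm}\label{main}
Let $p>1$. Let $u_0\in\mathcal K$ satisfy $u_0+u_0'=0$ on a half-line $(\xi_*,\infty)$,
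with $\xi_*$ chosen minimal.
If $p<2$, assume also that $u_0+u_0'\ge c_0>0$ almost everywhere on a left neighbourhood of $\xi_*$.
Then either $u_0$ is a multiple of $e^{-|x-\xi_*|}$, or the solution breaks in finite time.
\end{thm}

When $m_0\ge0$, the point $\xi_*$ is the right end of the support of $m_0$,
and the extra assumption for $p<2$ says that $m_0(\{\xi_*\})>0$.

\section{Asymptotic Peaks}

In this section, $u$ is any global solution with data in $\mathcal K$.

\subsection{A monotone functional}

From \eqref{ode}--\eqref{AB} and an integration by parts,
\begin{gather*}
\frac d{dt}\int Aw_+dx=\int w_+w_-Q_+dx,\qquad
\frac d{dt}\int Bw_-dx=-\int w_+w_-Q_-dx,\\
\frac d{dt}\int w_+w_-(w_+-w_-)dx
=\int\big(pu^{p-1}w_+^2w_-^2+w_+^2Q_-+w_-^2Q_+-2w_+w_-(Q_++Q_-)\big)dx .
\end{gather*}
Therefore the bounded functional
$V=\int\big(w_+w_-(w_+-w_-)+3Aw_+-3Bw_-\big)dx$ satisfies
\[
\dot V\ge2D,\qquad D(t)=\int u\,(w_-Q_++w_+Q_-)\,dx\geq 0 .
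\]
Writing $D$ as a double integral over characteristics and using \eqref{bounds},
we see that $\dot D$ is bounded. Hence
\begin{equation}\label{D}
D\in L^1(0,\infty),\qquad D(t)\to0 .
\end{equation}

Now let $t_n\to\infty$ and $\inf_nu(t_n,x_n)>0$.
Along a subsequence, $u(t_n,x_n+\cdot)$ converges locally uniformly
to a positive integrable function $u_\infty$,
and the translates of $w_\pm$ converge weak-$*$ to $W_\pm=u_\infty\pm u_\infty'\ge0$.
By \eqref{D}, $\iint_{x<y}w_-(x)w_+^2(y)\to0$ on bounded sets.
The Cauchy-Schwarz inequality then gives $W_-(x)W_+(y)=0$ for almost all $x<y$.
Neither factor vanishes identically, since $u_\infty$ is integrable.
So there is a point $z$ with $W_-=0$ on its left and $W_+=0$ on its right.
Bounded nonnegative functions that tend weakly to zero do so in $L^2_{\rm loc}$. Thus
\begin{equation}\label{limit}
u(t_n,x_n+\cdot)\to\alpha e^{-|\cdot-z|}\quad\text{in }H^1_{\rm loc},
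\qquad\text{for some }\alpha>0 .
\end{equation}

\subsection{Motion of a peak}

Fix a smooth odd function $\zeta\not\equiv0$, supported in $1\le|x|\le2$ and nonnegative for $x>0$.
Call $y$ a \emph{center} at time $t$ if $\int\zeta(x-y)u(t,x)dx=0$.
Fix also a smooth nonincreasing $\chi$, equal to $1$ for $x\le-2$ and to $0$ for $x\ge-1$, and put
\[
A_y=\int\chi(y-x)w_+^2dx,\qquad B_y=\int\chi(x-y)w_-^2dx,\qquad h=H-A_y-B_y .
\]

Consider centers with $u(t,y)\ge\eta$, for a fixed $\eta>0$.
The integral $\int\zeta(x)e^{-|x-z|}dx$ has the sign of $z$.
So \eqref{limit} shows that $u(t,y+\cdot)-u(t,y)e^{-|\cdot|}\to0$ in $H^1_{\rm loc}$
as $t\to\infty$, uniformly over these centers.
For large $t$, it follows that $h=2u(t,y)^2+o(1)$ and $\int\zeta'(x-y)u\,dx\ge c$.
By the implicit function theorem, the centers lie on locally unique $C^1$ curves $y(t)$.

For fixed $R$ and large $t$, we have $Q_+\ge c$ on $[y-R,y-1]$
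and $\int_{y-1}^{y-1/2}uw_+dx\ge c$. Since $e^xQ_-$ is nondecreasing, this gives
the first of the following bounds, and the second is its mirror image:
\begin{equation}\label{local}
\sup_{[y-R,y-1]}Q_-+\int_{y-R}^{y-1}w_-dx\le CD,\qquad
\sup_{[y+1,y+R]}Q_++\int_{y+1}^{y+R}w_+dx\le CD .
\end{equation}

Let $x\in[y-2,y-1]$. Integrating $(Q_+/u)_x=u^{-2}w_-Q_+-\frac p2u^{p-2}w_+^2$ yields
\[
\frac{Q_+(x)}{u(x)}=\frac p2\int_x^{y+1}u^{p-2}w_+^2\,dx'+O(D).
\]
Put $S(x')=u(x)^2+\frac12\int_x^{x'}w_+^2$, so that $S(x')-u(x')^2=\frac12\int_x^{x'}w_-^2$.
Replacing $u^2$ by $S$ in the integral costs at most
$C\iint_{x<x''<x'<y+1}w_-^2(x'')w_+^2(x')\le CD$.
The integral can then be evaluated, and $2S(y+1)=H-B(x)-A(y+1)=h+O(D)$. We find
\[
Q_+=2u(s-u^p)+O(D),\qquad s=(h/2)^{p/2}.
\]
By \eqref{weak}, $u_t+su_x=-(s-u^p)w_-+O(D)$ on $[y-2,y-1]$.
In the same way, $u_t+su_x=(s-u^p)w_++O(D)$ on $[y+1,y+2]$.
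Differentiating the equation for the center, and then using \eqref{cl} and \eqref{local}, gives
\begin{equation}\label{motion}
\dot y=(h/2)^{p/2}+O(D),\qquad|\dot A_y|+|\dot B_y|\le CD .
\end{equation}

Because $D$ is integrable, a center with $u(t,y)\ge2\eta$ at a sufficiently late time
continues for all later times with $u\ge\eta$.
Its amplitude has a positive limit $a$, and $\dot y\to a^p$.
Curves that agree for large $t$ are identified.
Two distinct curves move infinitely far apart, by \eqref{limit} and local uniqueness.
Only finitely many have limiting amplitude above a given positive number, since $M<\infty$.
By \eqref{limit}, every sequence $(t_n,x_n)$ as in section 3.1
has a subsequence that stays within a bounded distance of one curve.
Ordering the curves from right to left, we arrive at the following description.

\begin{prop}\label{peaks}
There is a finite or infinite list (possibly empty) of curves $y_j(t)$,
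each defined for large $t$, with amplitudes $a_1\ge a_2\ge\dots>0$, such that:
\begin{itemize}
\item[(i)] $u(t,y_j+\cdot)\to a_je^{-|\cdot|}$ in $H^1_{\rm loc}$, $\dot y_j\to a_j^p$,
and $y_j-y_{j+1}\to\infty$;
\item[(ii)] the estimates \eqref{local} and \eqref{motion} hold along each curve;
\item[(iii)] for each $j$ and $\eta>0$ there is $R\geq 2$ such that
$u\le\eta$ on $[y_{j+1}+R,\,y_j-R]$ for large $t$.
\end{itemize}
If $y_j$ is the last curve, we set $y_{j+1}=-\infty$ and $a_{j+1}=0$.
\end{prop}

\section{The Leading Peak}

From now on, $u_0$ satisfies the hypotheses of Theorem \ref{main} and is not a peakon.
We assume that $T^*=\infty$ and seek a contradiction.

Let $X(t)=q(t,\xi_*)$. Along this characteristic, $A(0)=0$ and $\dot A\le CA$, so $A\equiv0$.
Thus $u=a(t)e^{X-x}$ for $x\ge X$, with
\[
\dot X=a^p,\qquad\dot a=\tfrac12\epsilon,\qquad\epsilon(t)=Q_-(t,X).
\]
The amplitude $a$ increases to a limit.
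We make this limit $1$ by the scaling $u\mapsto\lambda u(\lambda^pt,x)$. Put
\[
\rho(t)=e^X\epsilon=\tfrac p2\int_{-\infty}^Xe^xu^{p-1}w_-^2dx .
\]
By \eqref{quad}, \eqref{bounds} and $e^xQ_-\le\rho$ for $x\le X$, we have $|\dot\rho|\le C\rho$.
Since $\epsilon$ is integrable, it follows that $\epsilon\to0$. Hence
\begin{equation}\label{back}
\int_{X-R}^Xw_-^2dx\le C_R\,\epsilon\to0\quad\text{for every }R .
\end{equation}
Therefore $y_1-X\to0$, $a_1=1$, and $y_j\le t+C$ for all $j$.

For $\xi<\xi_*$, the distance $d=X-q(t,\xi)$ has a positive lower bound,
because $Cd\ge A(t,q)\ge A(0,\xi)>0$.
Moreover, as $t\to\infty$,
\begin{equation}\label{dist}
\dot d=1-e^{-pd}+o(1)\quad\text{uniformly for bounded }d .
\end{equation}
So $d\to\infty$: every characteristic on the left of $X$ is left behind.

\subsection{Exclusion of equal speeds}

We show that $a_2<1$.
Suppose that exactly $k\ge2$ of the amplitudes equal $1$.
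Write $A_j,B_j,h_j$ for the quantities attached to $y_j$.
They have integrable derivatives, $h_j\to2$, and $A_1=0$ for large $t$.
With $t_0$ large, put
\[
\Lambda(T)=\max_{t_0\le t\le T}\ \max_{j\le k}|t-y_j(t)| .
\]
Then $\Lambda\to\infty$ and $\Lambda(T)=o(T)$.
Also, $\int_{t_0}^T\Lambda D\,dt=o(\Lambda(T))$ by \eqref{D}.

\emph{Energy behind the last of these peaks.}
Choose $v\in(a_{k+1}^p,1)$.
For small $\eta$, take $R$ so that $u\le\eta$ on $[vt,r]$ for large $t$, where $r=y_k-R$. Let
\[
I=\int_{-\infty}^re^{(x-r)/2}w_-^2dx,\qquad\mathcal B=B(t,r)-I .
\]
By \eqref{cl},
\[
\dot{\mathcal B}=\tfrac12\int_{-\infty}^re^{(x-r)/2}\big((\dot r-u^p)w_-^2-2uQ_-\big)dx
\ge\tfrac14I-Ce^{-ct}.
\]
Here we used that $x\le vt$ contributes $O(e^{-ct})$,
and that $\int_{-\infty}^re^{(x-r)/2}Q_-dx\le CI$ with $C$ independent of $R$.
Thus $I$ is integrable, $\mathcal B$ converges, and $\mathcal B(t)\le\mathcal B(\infty)+Ce^{-ct}$.
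Since $B_k=\mathcal B+I+O(D)$, we conclude that
\begin{equation}\label{Bk}
\int_{t_0}^T\big(B_k(\infty)-B_k(t)\big)dt\ge-C .
\end{equation}

\emph{Energy between the peaks.}
Fix $j<k$. Let $L=y_j-y_{j+1}$ and $z=\frac12(y_j+y_{j+1})$, and define
\begin{align*}
G_j&=\int_{-\infty}^z\chi(y_{j+1}-x)w_+^2dx+\int_z^\infty\chi(x-y_j)w_-^2dx,\\
K&=\int_{-\infty}^z(z-x)\chi(y_{j+1}-x)w_+^2dx-\int_z^\infty(x-z)\chi(x-y_j)w_-^2dx .
\end{align*}
Then $|K|\le LG_j$. By \eqref{AB},
\begin{equation}\label{Gj}
A_{j+1}+B_j-H=G_j-2u(t,z)^2 .
\end{equation}
As $u(t,z)\to0$ by Proposition \ref{peaks}(iii), $G_j$ has a limit.
Take $R$ so that $u\le\eta$ on $[\ell,r]=[y_{j+1}+R,\,y_j-R]$.
From \eqref{cl} and \eqref{local},
\begin{equation}\label{Kdot}
\dot K\ge\dot z\,G_j-\int_\ell^z(u^pw_+^2+2uQ_+)dx-\int_z^r(u^pw_-^2+2uQ_-)dx-CLD .
\end{equation}

We estimate the last integral. Its first term is at most $\eta G_j$. On $[z,r]$ we have
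\[
u=u(r)e^{x-r}+f,\qquad f=\int_x^re^{x-y}w_-dy,\qquad\|f\|_{L^2(z,r)}^2\le G_j .
\]
Since $e^xQ_-$ is nondecreasing, $\int_z^re^{x-r}Q_-dx\le LQ_-(r)\le CLD$.
Next, \eqref{Qx} gives
\[
\|Q_-\|_{L^2(z,r)}\le Q_-(z)+p\eta\sqrt{G_j},\qquad
Q_-(z)\le Ce^{\ell-z}+2p\int_\ell^ze^{x-z}u^{p+1}dx .
\]
On $[\ell,z]$ we similarly have $u=u(\ell)e^{\ell-x}+\hat f$,
with $0\le\hat f\le\eta$ and $\|\hat f\|_{L^2(\ell,z)}^2\le G_j$. Hence
\[
\|Q_-\|_{L^2(z,r)}\le Ce^{-L/2}+C_p\,\eta\sqrt{G_j},
\]
where $C_p$ depends only on $p$. Finally, $e^{-L}\le CQ_-(y_j-1)\le CD$.
For small $\eta$, the last integral in \eqref{Kdot} is therefore at most $\frac15G_j+CLD$.
By symmetry, so is the other one.

Since $\dot z\to1$, we get $\dot K\ge\frac12G_j-CLD$ for large $t$. As $L\le2\Lambda$, this yields
\[
\int_{t_0}^TG_j\,dt\le4\Lambda(T)G_j(T)+o(\Lambda(T)).
\]
The right side is $o(T)$, so the limit of $G_j$ is zero. Consequently,
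\begin{equation}\label{gap}
\int_{t_0}^TG_j\,dt=o(\Lambda(T)).
\end{equation}

\emph{Balance of energy.}
Summing the definitions of $h_j$ gives
\[
\sum_{j\le k}h_j=H-B_k-\sum_{j<k}(A_{j+1}+B_j-H).
\]
In the limit, $2k=H-B_k(\infty)$. So \eqref{Bk}, \eqref{Gj} and \eqref{gap} imply
\[
\sum_{j\le k}\int_{t_0}^T(h_j-2)\,dt\ge-o(\Lambda(T)).
\]
The function $\beta(h)=(h-2)/((h/2)^{p/2}-1)$ is smooth near $2$, with $\beta(2)=4/p$.
By \eqref{motion} and an integration by parts,
\[
\int_{t_0}^T(h_j-2)\,dt=\int_{t_0}^T\beta(h_j)(\dot y_j-1)\,dt+O(1)
=\tfrac4p\big(y_j(T)-T\big)+o(\Lambda(T)).
\]
Thus $\sum_{j\le k}(T-y_j(T))\le o(\Lambda(T))$, while every term is at least $-C$.
It follows that $\max_{j\le k}|T-y_j(T)|=o(\Lambda(T))$.
But this maximum equals $\Lambda(T)$ for arbitrarily large $T$. Hence $k=1$.

\subsection{Rate of separation}

Choose $v\in(a_2^p,1)$ and let $N=\int_{-\infty}^Xe^{x/2}w_-^2dx$. By \eqref{quad},
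\[
\dot N\le2\int_{-\infty}^Xe^{x/2}w_-Q_-dx
=p\int_{-\infty}^Xe^{y/2}u^{p-1}w_-^2\Big(\int_y^Xe^{(y-x)/2}w_-(x)\,dx\Big)dy .
\]
The inner integral is bounded.
It tends to zero uniformly for $vt\le y\le X$, by \eqref{back} and Proposition \ref{peaks}(iii).
So $\dot N\le\frac v4N+Ce^{vt/2}$ for large $t$, and $N\le Ce^{vt/2}$.
Since $\epsilon\le Ce^{-X/2}N$ and $X/t\to1$, we obtain $\epsilon\le Ce^{-ct}$.

Next we show that a second peak exists. If not, then
\[
\int_{-\infty}^Xu^pw_-^2dx=F-\tfrac4{p+2}a^{p+2}
\]
tends to zero, by \eqref{back} and Proposition \ref{peaks}(iii).
It then equals $\frac4{p+2}(1-a^{p+2})$, which is $O(e^{-ct})$.
On the other hand, \eqref{ode} and \eqref{quad} give
\[
2u\ge w_-\ge w_-(0,\xi)\,e^{-p(q-\xi)},\qquad w_-^2J\ge w_-(0,\xi)^2e^{-p(q-\xi)} .
\]
Since $u_0$ is not a peakon, $w_-(0,\cdot)\not\equiv0$ on $(-\infty,\xi_1)$ for some $\xi_1<\xi_*$.
The same integral is therefore at least $c\exp(-p(p+1)q(t,\xi_1))$.
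The characteristic $q(t,\xi_1)$ is left behind by the only peak, so its speed tends to zero.
The lower bound is thus $e^{-o(t)}$, a contradiction.

The second peak gives $\rho\ge ce^{y_2}$.
The decay of $\epsilon$ shows that $X-t$ converges, and we translate $x$ to make its limit zero.
We have proved the following.

\begin{prop}\label{rate}
The number $\theta=\limsup_{t\to\infty}t^{-1}\log\rho(t)$ satisfies $0<a_2^p\le\theta<1$.
With $\gamma=1-\theta$, for every $\eta>0$,
\[
\rho\le Ce^{(\theta+\eta)t},\qquad|1-a|+|X-t|\le Ce^{-(\gamma-\eta)t}.
\]
\end{prop}

\section{Wave Breaking}

\subsection{Size of the wake}

Put $g=e^xw_-$. We show that, for every $\eta>0$ and large $t$,
\begin{equation}\label{g}
\|g\|_{L^2(0,X)}\le Ce^{(\theta+\eta)t},\qquad
\text{and}\quad\|g\|_{L^\infty(0,X)}\le Ce^{(\theta+\eta)t}\ \text{ if }p<2 .
\end{equation}

For $p\ge2$, equation \eqref{ode} gives
\[
\tfrac d{dt}\big(g\sqrt J\big)=(1-\tfrac p2)u^pg\sqrt J+e^qQ_-\sqrt J\le e^qQ_-\sqrt J .
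\]
Since $e^xQ_-\le\min(\rho,Ce^x)$ for $x\le X$,
the bound follows from Minkowski's inequality.

For $p<2$, we first claim that $\|w_-\|_{L^\infty(X-R,X)}\to0$ for every $R$.
While $d=X-q\le1$, we have $u\ge u_*:=a(0)/e$ and $Q_+\le Cd$.
Let $c_1=\min(c_0,u_*)$. At $w_+=c_1$ we have
\[
\dot w_+\ge\tfrac p2u_*^pc_1-Cd,
\]
which is positive if $d\le d_0$, with $d_0$ small.
So a characteristic starting near $\xi_*$ keeps $w_+\ge c_1$ as long as $d\le d_0$.
During that time, $\dot w_-\le C\epsilon-cw_-$.

A characteristic with $d\le R$ at a late time $t$ has its label close to $\xi_*$,
because each fixed label is left behind.
By \eqref{dist}, it has $d\le d_0$ throughout $[0,t-C]$.
Hence $w_-=o(1)$ at time $t-C$, and afterwards $\dot w_-\le e^R\epsilon$. This proves the claim.

Together with Proposition \ref{peaks}(iii), the claim shows that $w_-\to0$ uniformly
in the region $(\theta+\eta)t\le x\le X$. In that region, for large $t$,
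\[
\dot g=e^qQ_-+\big(\tfrac p2u^{p-1}w_--(p-1)u^p\big)g\le\rho+\tfrac\eta2g .
\]
On the left of the region, $g\le Ce^x\le Ce^{(\theta+\eta)t}$.
Integration along characteristics gives the $L^\infty$ bound in \eqref{g}.
The $L^2$ bound follows because $\eta$ is arbitrary.

For $x\le X$, we now separate off the tail of the leading peak:
\[
\bar u=ae^{x-X},\qquad
\tilde u=u-\bar u=\int_x^Xe^{x-y}w_-dy\ge0,\qquad
\omega=w_+-2\bar u=2\tilde u-w_- .
\]
By \eqref{g}, for $0\le x\le X$,
\begin{equation}\label{tail}
\tilde u(t,x)+\|w_-\|_{L^2(x,X)}\le Ce^{-x+(\theta+\eta)t}.
\end{equation}

\subsection{Sign of the wake}

Fix $\delta>0$ small in terms of $p$ and $\theta$, and then $\eta>0$ small in terms of $\delta,p,\theta$.
Let $\tau$ be a large time with $\rho(\tau)\ge e^{(\theta-\eta)\tau}$, and put $T_\pm=(1\pm\delta)\tau$.
Constants below do not depend on $\tau$, and constants in exponents depend only on $p$.

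Let $\sigma$ be a smooth cutoff that rises from $0$ to $1$ on $[\tau-1,\tau]$,
equals $1$ on $[\tau,\tau+\delta\tau/2]$, and falls to $0$ on the next unit interval,
with derivatives bounded independently of $\tau$.
Put $\varphi(x)=e^{-2(x-\tau)}\sigma(x)$. For $T_-\le t\le T_+$, define
\[
e^{-pb}=e^{-px}-e^{-pt}+e^{-pT_+},\qquad
\psi(t,x)=-e^b\varphi'(b),\qquad
\mathcal I(t)=\int\psi w_-dx,
\]
with $\psi=0$ where $b$ is undefined. Then
\[
b\ge x,\qquad b(T_+,x)=x,\qquad b_x=e^{p(b-x)},\qquad\psi_t+e^{p(x-t)}\psi_x=0 .
\]
On the support of $\psi$,
\[
T_--1\le x\le t-ce^{-2p\delta\tau},\qquad|\psi_x|\le Ce^{(1+C\delta)\tau}.
\]
By Proposition \ref{rate}, the support lies in $x<X$. From \eqref{cl},
\[
\dot{\mathcal I}=\int\psi_x\Big(\big(u^p-e^{p(x-t)}\big)w_-+Q_-\Big)dx .
\]

On $[T_--1,X]$, both $|u-e^{x-t}|$ and $\|w_-\|_{L^2}$ are $O(e^{(-\gamma+3\delta)\tau})$,
by \eqref{tail} and Proposition \ref{rate}. On the same interval,
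\[
0\le e^{-x}\rho-Q_-=\tfrac p2\int_x^Xe^{y-x}u^{p-1}w_-^2dy\le Ce^{(-2\gamma+8\delta)\tau}.
\]
Since $1-2\gamma=\theta-\gamma$, we obtain
\begin{equation}\label{Idot}
\dot{\mathcal I}=\rho(t)\int\psi e^{-x}dx+O\big(e^{(\theta-\gamma+C\delta)\tau}\big).
\end{equation}
Changing the variable from $x$ to $b$ and integrating by parts,
\[
\int\psi e^{-x}dx=\int\varphi(b)\,\partial_b\kappa\,db,\qquad
\kappa=\big(1+e^{pb}(e^{-pt}-e^{-pT_+})\big)^{-(p-1)/p}.
\]
Because $p>1$, we have $\partial_b\kappa\le0$ everywhere,
and $\partial_b\kappa\le-c$ for $t,b\in[\tau,\tau+1]$.
(When $p=1$, $\kappa$ is constant and this term vanishes.)
As $|\dot\rho|\le C\rho$, the time integral of the main term in \eqref{Idot}
is at most $-ce^{(\theta-\eta)\tau}$.

To bound $\mathcal I(T_-)=\int(e^{-x}\psi)g\,dx$, note that for $1\le n\le p$,
\[
\int|e^{-x}\psi|^ndx=\int e^{(n-p)(b-x)}|\varphi'(b)|^ndb\le C .
\]
Use \eqref{g}, with $n=2$ if $p\ge2$ and $n=1$ if $p<2$.
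This gives $|\mathcal I(T_-)|\le Ce^{(\theta+\eta)(1-\delta)\tau}$,
which is negligible because $\theta>0$. Therefore
\[
\mathcal I(T_+)\le-ce^{(\theta-\eta)\tau}.
\]

At time $T_+$, the function $Z=e^x\tilde u$ satisfies $Z_x=e^x\omega$ and $g=2Z-Z_x$. Hence
\[
\mathcal I(T_+)=-\int\varphi'g\,dx=\int(2\varphi+\varphi')Z_x\,dx
=\int e^{-2(x-\tau)}\sigma'(x)\,e^x\omega\,dx .
\]
By \eqref{tail}, the interval where $\sigma$ falls contributes
$O(e^{-\delta\tau+(\theta+\eta)T_+})$, which is negligible because $\theta<1$.
On $[\tau-1,\tau]$ we have $\sigma'\ge0$. This establishes the sign of the wake.

\begin{prop}\label{wake}
For arbitrarily large $\tau$, the inequality
$\omega(T_+,x)\le-ce^{-(\gamma+\eta)\tau}$ holds on a subset of $[\tau-1,\tau]$ of positive measure.
\end{prop}

\subsection{Proof of the theorem}

It remains to show that $\omega$ keeps its size until the positive tail $2\bar u$ has decayed.
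Follow a characteristic from the set in Proposition \ref{wake},
chosen so that \eqref{ode} and \eqref{bounds} hold along it, for
\[
T_+\le t\le T'=(1+\gamma+\tfrac12\gamma^2)\tau .
\]
Since $\theta T'\le(1-\frac12\gamma^2)\tau$, the bound \eqref{tail} gives $\tilde u\le Ce^{-\delta\tau}$.
Also $\bar u\le Ce^{-\delta\tau}$ as long as $q\le\tau+1$.
So $u\le Ce^{-\delta\tau}$, and the characteristic stays in $[\tau-1,\tau+1]$ throughout.

From $u\ge\bar u$ and $w_+\ge2\bar u-w_-$ we have
$w_+^2\ge4\bar uw_+-4\bar u^2\ge4\bar u^2-4\bar uw_-$. Thus
\[
Q_+\ge2\bar u(a^p-\bar u^p)-2p\,\bar u\int_q^X\bar u^{p-1}w_-dy .
\]
Moreover, $\dot{\bar u}=\bar u(\dot a/a+u^p-a^p)\ge-\bar u(a^p-\bar u^p)$.
Inserting both bounds in \eqref{ode} yields
\begin{equation}\label{omega}
\dot\omega\le\tfrac p2u^{p-1}w_+w_-+2p\,\bar u\int_q^X\bar u^{p-1}w_-dy .
\end{equation}

Let $\mu=\min(1,p-1)$. Since $\bar uw_-=ae^{-X}g$, the bound \eqref{g} shows that
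the last term of \eqref{omega} is at most $C\sqrt t\,\bar u^\mu e^{-(\gamma-\eta)t}$.
While $\omega\le0$, we have $w_+\le2\bar u$ and $w_-=2\tilde u+|\omega|$.
In addition, $\bar u\tilde u\le Ce^{-(\gamma-\eta)t}$ by \eqref{tail}. Therefore
\[
\dot\omega\le Ce^{-\delta\tau}|\omega|+C\sqrt\tau\,e^{-(\gamma-\eta+\mu\delta)\tau}.
\]
Because $2\eta<\mu\delta$ and $T'\le3\tau$, it follows for large $\tau$ that
$\omega\le-ce^{-(\gamma+\eta)\tau}$ on all of $[T_+,T']$, with a smaller $c$.
At time $T'$,
\[
w_+=\omega+2\bar u\le-ce^{-(\gamma+\eta)\tau}+Ce^{-(\gamma+\gamma^2/2)\tau}<0 .
\]
This contradicts Proposition \ref{cone}. Hence $T^*<\infty$, and Theorem \ref{main} is proved.

\section{Remarks}

We have shown that the peakon is the only permanent wave in a large class of data for the gCH equation.
For every $p>1$, all data $\sum_{j=1}^n\alpha_je^{-|x-x_j|}$
with $n\ge2$, $\alpha_j>0$ and distinct $x_j$ break in finite time.
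For every $p\ge2$, so do all nonzero data with smooth, compactly supported, nonnegative momentum.
All of these data are global when $p=1$.
For $p>1$, this answers the question in \cite{ARGB} about wave breaking in the negative,
and it shows that positive multi-peakon data have no global Lipschitz solution of any form.

The proof is by contradiction and gives no bound on the breaking time.
It also does not cover $p<1$, or momentum whose support is unbounded on the right.
The threshold $p=2$ enters through the $L^2$ estimates of section 5,
and we have not shown that it is sharp.
Can smooth, compactly supported, nonnegative momentum give a global solution when $1<p<2$?
Can a slowly decaying tail on the right prevent breaking when $p\ge2$?
Are positive multi-peakon data global when $0<p<1$,
where the kernel $\kappa$ is increasing?

\end{document}
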